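\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathscr O}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lHom}{\mathscr Hom}
\newcommand{\lEnd}{\mathscr End}
\newcommand{\lExt}{\mathscr Ext}
\newcommand{\RlHom}{\mathbf R\mathscr Hom}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
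\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title[Obstruction theories on Quot schemes of points]{Perfect and symmetric obstruction theories \\ on Quot schemes of points on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Quot scheme of points $\Quot_Y(F,n)$ has a $0$-dimensional perfect obstruction theory for every vector bundle $F$ on every smooth projective $3$-fold $Y$. When $\rk F\geq 2$ and $n\geq 2$, we show that it has a \emph{symmetric} obstruction theory if and only if $\omega_Y$ is trivial and the Atiyah class of $F$ satisfies an explicit linear condition. On an arbitrary $3$-fold, the same condition decides whether the natural obstruction sheaf comes from a global perfect obstruction theory. The condition holds for some bundles that are not simple and for some that are not rigid. It fails for trivial bundles of higher rank.
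\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Let $F$ be a vector bundle of rank $r$ on a smooth complex projective $3$-fold $Y$, and let $\Quot_Y(F,n)$ be the scheme of quotients of $F$ of length $n$. Ricolfi \cite[Thm.~A]{Ric} constructed a $0$-dimensional perfect obstruction theory on $\Quot_Y(F,n)$ in two cases: when $F$ is exceptional and $H^{>0}(Y,\O_Y)=0$, and when $F$ is simple and rigid and $Y$ is Calabi--Yau. In the second case his theory is symmetric. We remove all hypotheses from the existence statement, and we find the exact hypothesis for the symmetry statement.

The first result is proved in Theorem \ref{thm:all}.

\begin{thm}\label{thmA}
Let $Y$ be any smooth complex projective $3$-fold and $F$ any vector bundle on $Y$. For every $n\geq 0$, the scheme $\Quot_Y(F,n)$ carries a perfect obstruction theory of virtual dimension $0$.
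\end{thm}

The construction involves general choices, and it does not control the obstruction sheaf. The natural candidate for this sheaf is
\[
\Ob=\lExt^3_p(\cQ,\cS),
\]
where $\cS$ and $\cQ$ are the universal kernel and quotient, and $p$ is the projection to the Quot scheme. To say when this candidate occurs, we use the Atiyah class $\at(F)\in\Ext^1(F,F\otimes\Omega_Y)$. It defines linear maps
\[
H^k(\O_Y)\oplus H^{k-1}(T_Y)\xrightarrow{\ \alpha\ }\Ext^k(F,F)\xrightarrow{\ \beta\ }H^k(\O_Y)\oplus H^{k+1}(\Omega_Y),
\]
given up to signs by $\alpha(c,\xi)=c\cdot\id_F+\xi\lrcorner\at(F)$ and $\beta(g)=(\tr g,\tr(\at(F)\circ g))$. Consider the condition
\begin{equation}\label{dag}
\ker\beta\subset\im\alpha\quad\text{in }\Ext^k(F,F),\text{ for all }k.\tag{$\dagger$}
\end{equation}
The second result combines Theorems \ref{thm:suff} and \ref{thm:nec}.

\begin{thm}\label{thmB}
Let $F$ be a vector bundle of rank $r\geq 2$ on a smooth complex projective $3$-fold $Y$, and let $n\geq 2$.
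\begin{enumerate}
\item $\Quot_Y(F,n)$ has a perfect obstruction theory with obstruction sheaf isomorphic to $\Ob$ if and only if $F$ satisfies \eqref{dag}.
\item $\Quot_Y(F,n)$ has a symmetric obstruction theory if and only if $\omega_Y\cong\O_Y$ and $F$ satisfies \eqref{dag}.
\end{enumerate}
The ``if'' statements hold for all $r\geq 1$ and $n\geq 0$, and the theories have virtual dimension $0$.
\end{thm}

In both cases treated in \cite{Ric} one has $\Ext^*(F,F)=H^*(\O_Y)\cdot\id_F$, so \eqref{dag} holds trivially. On a Calabi--Yau $3$-fold, \eqref{dag} says that the maps
\[
\Hom(F,F)_0\to H^1(\Omega_Y),\qquad \Ext^1(F,F)\to H^2(\Omega_Y)
\]
given by $g\mapsto\tr(\at(F)\circ g)$ are injective (cf.~Corollary \ref{cor:CY}), whereas \cite{Ric} requires their sources to vanish. Section \ref{sec:DT} contains a non-simple and a non-rigid example. On the other hand, for $n\geq2$ there is no symmetric obstruction theory on $\Quot_Y(F,n)$ if $F=\O_Y^{\oplus r}$ with $r\geq 2$, or if $F$ is the tangent bundle of a general quintic.

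\subsection*{Related work}
The strongest earlier result is due to Mizyuk \cite{Miz}. For every $(Y,F)$ she constructs an \emph{almost perfect} obstruction theory, in the sense of Kiem--Savvas \cite{KS}, with obstruction sheaf $\Ob$. Such a theory consists of perfect obstruction theories on the members of an \'etale cover, and the complexes are not required to glue. It still defines a virtual class. Mizyuk proves that the degrees of these classes satisfy the formula conjectured in \cite{Ric}, which was known in the toric exceptional case by \cite{FMR}. Theorem \ref{thmB} determines when a global theory with her obstruction sheaf exists, and the theory we construct then has her virtual class (cf.~Corollary \ref{cor:DT}). We do \emph{not} claim that the theories of Theorem \ref{thmA} have this virtual class.

Our starting point is the local construction of \cite[Section 3]{Miz}, which is credited there to insights of R.~Thomas. It requires the vanishing of a cohomology class of degree $3$, which is automatic on an affine chart. Each of our two constructions is a way of removing this class globally. An obstruction of degree $3$ to gluing local symmetric theories was anticipated by Joyce \cite[Example 2.17]{Joy}.

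\subsubsection*{Conventions}
We work over $\C$. Throughout, $Y$ is a smooth connected projective $3$-fold and $\omega=\omega_Y$. It is \emph{Calabi--Yau} if $\omega\cong\O_Y$ and $H^1(\O_Y)=0$. We write $(-)^\vee$ for the derived dual, $(-)^*$ for the underived dual, and $\Hom(F,F)_0$ for the traceless endomorphisms. Graded vector spaces are regarded as complexes with zero differential.

\section{Preliminaries}

\subsection{Obstruction theories}
As in \cite{Ric,Miz}, we work with the truncated cotangent complex $\L_X$ of a scheme $X$. If $X$ has ideal $I$ in a smooth scheme $A$, then $\L_X=[I/I^2\to\Omega_A|_X]$. An \emph{obstruction theory} \cite{BF1} is a morphism $\phi\colon\EE\to\L_X$ such that $h^k(\phi)$ is bijective for $k\geq0$ and surjective for $k=-1$. It is \emph{perfect} if $\EE$ is perfect of amplitude $[-1,0]$. Its virtual dimension is then $\rk\EE$, and its \emph{obstruction sheaf} is $h^1(\EE^\vee)$. A perfect obstruction theory is \emph{symmetric} \cite{BF2} if there is an isomorphism $\theta\colon\EE\to\EE^\vee[1]$ with $\theta^\vee[1]=\theta$. In this case the obstruction sheaf is isomorphic to $\Omega_X$.

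\subsection{Complexes on the Quot scheme}
From now on $X=\Quot_Y(F,n)$. Let $p\colon Y\times X\to X$ and $q\colon Y\times X\to Y$ be the projections. We omit $q^*$ from the notation, so that the universal sequence reads
\[
0\to\cS\to F\xrightarrow{\,e\,}\cQ\to0.
\]
The support $\Sigma$ of $\cQ$ is finite over $X$. Set $\RlHom_p=\mathbf Rp_*\RlHom$ and
\[
V=\RlHom_p(F,\cQ),\qquad V_\omega=\RlHom_p(F,\cQ\otimes\omega),\qquad\HH=\RlHom_p(\cQ,\cQ).
\]
Then $V$ and $V_\omega$ are vector bundles of rank $rn$, and $\HH$ is perfect of amplitude $[0,3]$ and rank $0$. Grothendieck duality gives $\RlHom_p(\cQ,F)=V_\omega^\vee[-3]$. Composition with $e$ defines morphisms
\begin{equation}\label{uv}
V_\omega^\vee[-3]\xrightarrow{\,u\,}\HH\xrightarrow{\,v\,}V,\qquad
V_\omega^\vee[-3]\xrightarrow{\,a\,}\Ext^*(F,F)\otimes\O_X\xrightarrow{\,b\,}V,\qquad vu=ba.
\end{equation}
Here $a$ is dual to the analogue $b_\omega\colon\Ext^*(F,F\otimes\omega)\otimes\O_X\to V_\omega$ of $b$. We have
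\[
\Cone(u)=\RlHom_p(\cQ,\cS)[1],\qquad\Cone(v)=\RlHom_p(\cS,\cQ).
\]
In particular $h^3(u)$ is surjective and $h^2(\Cone(u))=\Ob$.

Put $\MM=\HH^\vee[-1]=\RlHom_p(\cQ,\cQ\otimes\omega)[2]$. Any morphism $v'\colon\HH\to V$ gives a triangle
\begin{equation}\label{tri}
V^\vee[-1]\xrightarrow{v'^\vee[-1]}\MM\to\Cone(v')^\vee\to V^\vee.
\end{equation}
We use the following result of Gillam \cite[Introduction and Thm.~4.6]{Gil}, see also \cite[Prop.~1.5]{Kuhn}. The reduced Atiyah class defines an obstruction theory
\begin{equation}\label{psi}
\psi\colon\Cone(v)^\vee\to\L_X,
\end{equation}
whose restriction $\phi_0\colon\MM\to\L_X$ is induced, up to sign, by the Atiyah class of $\cQ$ in the direction of $X$.

For a line bundle $L$ on $Y$, set $\Ob_L=\lExt^3_p(\cQ,\cS\otimes L)$. This is a top Ext sheaf, so it commutes with base change. By \eqref{psi} and duality,
\begin{equation}\label{omega}
\Ob_{\O_Y}=\Ob,\qquad\Ob_\omega\cong\Omega_X.
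\end{equation}

The next lemma is the construction of \cite[Section 3]{Miz}, with the two maps allowed to vary.

\begin{lemma}\label{lem:trunc}
Let $v'\colon\HH\to V$ be a morphism and $\psi'\colon\Cone(v')^\vee\to\L_X$ an obstruction theory. Let $W$ be a vector bundle and $u'\colon W[-3]\to\HH$ a morphism such that $h^3(u')$ is surjective and $v'u'=0$. Let $\TT$ be the cone of any lift $W[-2]\to\Cone(v')$ of $u'[1]$. Then
\[
\EE=\TT^\vee\to\Cone(v')^\vee\xrightarrow{\psi'}\L_X
\]
is a perfect obstruction theory of virtual dimension $rn-\rk W$, with obstruction sheaf $h^2(\Cone(u'))$.
\end{lemma}

\begin{proof}
The first arrow has cone $W^\vee[2]$, so the composition is an obstruction theory. The octahedral axiom gives a triangle $V\to\TT\to\Cone(u')[1]$. Hence $\TT$ is perfect of rank $rn-\rk W$, and $h^k(\TT)=h^{k+1}(\Cone(u'))$ for $k\geq1$. This sheaf vanishes for $k\geq2$, since $h^3(u')$ is surjective. As $\EE$ has no cohomology in positive degrees, its amplitude is $[-1,0]$.
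\end{proof}

The lemma need not apply to the pair $(u,v)$, because the class $vu\in H^3(X,V_\omega\otimes V)$ can be nonzero.

\subsection{Atiyah classes along $Y$}
From now on, $\at$ denotes the Atiyah class in the direction of $Y$. Set $\Theta=\O_Y\oplus T_Y[-1]$. For a perfect complex $\mathcal A$ on $Y\times X$, the identity and $\at(\mathcal A)$ define the first of the morphisms
\begin{equation}\label{theta}
\Theta\to\RlHom(\mathcal A,\mathcal A)\to\Theta^\vee,
\end{equation}
and the second is its transpose for the trace pairing. Apply $\mathbf Rp_*$. For $\mathcal A=F$ we obtain the maps $\alpha$ and $\beta$ of the introduction, and this fixes their signs. For $\mathcal A=\cQ$ we obtain
\[
H^*(Y,\Theta)\otimes\O_X\xrightarrow{\alpha_\cQ}\HH\xrightarrow{\beta_\cQ}H^*(Y,\Theta^\vee)\otimes\O_X.
\]
Since $T_Y\otimes\omega=\Omega^2_Y$, duality identifies $\beta_\cQ^\vee[-1]$ with the morphism
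\begin{equation}\label{alphaomega}
\alpha^\omega_\cQ\colon H^*\bigl(Y,\omega[2]\oplus\Omega^2_Y[1]\bigr)\otimes\O_X\to\MM
\end{equation}
induced, up to signs, by $\id_\cQ$ and by $\eta\mapsto\eta\wedge\at(\cQ)$.

\begin{lemma}\label{lem:ids}
We have $v\alpha_\cQ=b\alpha$, $\beta_\cQ u=\beta a$ and $\beta_\cQ\alpha_\cQ=0$. Moreover, the composition of $\alpha_\cQ$ with $\HH\to\tau_{\geq2}\HH$ vanishes.
\end{lemma}

\begin{proof}
The Atiyah class commutes with $e$, so the two induced maps $\Theta\to\RlHom(F,\cQ)$ agree. So do their transposes $\RlHom(\cQ,F)\to\Theta^\vee$. This gives the first two identities.

For $\mathcal A=\cQ$, the composition \eqref{theta} factors through a complex supported on $\Sigma$. It therefore comes from $H^0_\Sigma(Y\times X,\Theta^\vee\otimes\Theta^\vee)$. This is a sum of groups $H^k_\Sigma$ of vector bundles with $k\leq2$. They vanish because $Y\times X$ has depth at least $3$ along $\Sigma$.

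Finally, $\alpha_\cQ$ factors through $\mathbf Rp_*\tau_{\leq1}\RlHom(\cQ,\cQ)$. This complex has no cohomology in degrees $\geq 2$, since $\Sigma$ is finite over $X$.
\end{proof}

\section{Obstruction theories on Quot schemes}

\subsection{Closed $2$-forms}
Let $x\in X$ be a closed point, and let $\eta$ be a holomorphic $2$-form defined near $\Supp\cQ_x$. Then $\eta\wedge\at(\cQ)$ is a germ at $x$ of a section of $h^{-1}(\MM)$. Both constructions rely on the next lemma, a local version of the principle that semiregularity maps kill obstructions \cite{BuF}.

\begin{lemma}\label{lem:closed}
If $\dd\eta=0$, then $h^{-1}(\phi_0)$ sends $\eta\wedge\at(\cQ)$ to zero.
\end{lemma}

\begin{proof}
Embed $X$ in a smooth scheme $A$ with ideal $I$, and let $\mathfrak m\subset\O_{A,x}$ be the maximal ideal. The germ in question lies in $h^{-1}(\L_X)\subset I/I^2$. By Krull's theorem it suffices to show that, for every $N$, it maps to zero in the kernel $J$ of the square zero extension
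\[
\Lambda'=\O_{A,x}/(I^2+\mathfrak m^N)\to\Lambda=\O_{A,x}/(I+\mathfrak m^N).
\]
The product of the Atiyah and Kodaira--Spencer classes is the obstruction $\ob\in\Ext^2(\cQ_\Lambda,\cQ_\Lambda\otimes J)$ to extending $\cQ_\Lambda$ over $\Lambda'$, see \cite{HT}. Thus the image of our germ in $J$ is, up to sign, the Serre trace of $\eta\wedge\at(\cQ_\Lambda)\circ\ob$. This trace is a sum over the points of the support, and each term depends only on a finite order neighbourhood of the point. We may therefore assume that $\cQ_\Lambda$ is supported at the origin of $\A^3$, and that $\eta=\sum_{i<j}\eta_{ij}\,\dd x_i\wedge\dd x_j$ is a closed polynomial form. By the Poincar\'e lemma and linearity, we may take $\eta=\dd f\wedge\dd g$ with $f$ and $g$ monomials.

The sheaf $\cQ_\Lambda$ is given by commuting matrices $A_1,A_2,A_3$ over $\Lambda$. Its Koszul resolution has differential $\sum_i(x_i-A_i)\iota_i$, where the $\iota_i$ are the three contraction operators. Choose lifts $\widetilde A_i$ over $\Lambda'$. Up to sign, the Atiyah class is the exterior derivative of the differential, and $\ob$ is the square of the lifted differential:
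\[
\at(\cQ_\Lambda)=\sum_i\dd x_i\,\iota_i,\qquad\ob=\sum_{i<j}[\widetilde A_i,\widetilde A_j]\,\iota_i\iota_j.
\]
For a matrix $D$, the Serre trace of $D\,\iota_1\iota_2\iota_3\,\dd x_1\dd x_2\dd x_3$ is, up to a universal sign, the residue of $\Tr\bigl(D\prod_i(x_i-A_i)^{-1}\bigr)\dd x_1\dd x_2\dd x_3$, which is $\Tr D$. So we must prove the vanishing of
\[
\sum_{i<j}\Tr\bigl(\eta_{ij}(A)[\widetilde A_i,\widetilde A_j]\bigr)=\sum_{i,j}\Tr\bigl(\partial_if(A)\,\partial_jg(A)\,[\widetilde A_i,\widetilde A_j]\bigr).
\]
Order the letters of $f$ and $g$, and expand $\Tr[f(\widetilde A),g(\widetilde A)]$ by the Leibniz rule. Every term contains one commutator $[\widetilde A_i,\widetilde A_j]$, which has entries in $J$. The other factors then matter only modulo $J$, where they commute. By cyclicity of the trace, the expansion equals the right hand side above. But the trace of a commutator is zero.
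\end{proof}

Hodge theory turns this into a global statement. Define $\KK$ by the triangle
\[
\KK\xrightarrow{\ \varepsilon\ }\MM\xrightarrow{\phi_0}\L_X\to\KK[1].
\]

\begin{prop}\label{prop:lift}
The morphism $\alpha^\omega_\cQ$ of \eqref{alphaomega} factors through $\tau_{\leq-1}\KK\to\KK\to\MM$.
\end{prop}

\begin{proof}
The source of $\alpha^\omega_\cQ$ is a sum of shifts of $\O_X$. So we must lift the corresponding classes in $H^*(X,\MM)$ to $H^*(X,\tau_{\leq-1}\KK)$. By GAGA we can do this in the analytic topology, using complexes of sheaves of vector spaces.

Let $\mathcal C=\omega[2]\oplus\Omega^2_{\mathrm{cl}}[1]$, where $\Omega^2_{\mathrm{cl}}$ is the sheaf of closed $2$-forms on $Y$. The sequence $0\to\Omega^2_{\mathrm{cl}}\to\Omega^2_Y\to\omega\to0$ is exact, and $\dd\colon H^*(\Omega^2_Y)\to H^*(\omega)$ vanishes by Hodge theory. Hence $H^*(Y,\mathcal C)$ surjects onto $H^*(Y,\omega[2]\oplus\Omega^2_Y[1])$.

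The morphism $q^{-1}\mathcal C\to\RlHom(\cQ,\cQ\otimes\omega)[2]$ factors through the restriction of $q^{-1}\mathcal C$ to $\Sigma$, because its target is acyclic off $\Sigma$. As $\Sigma\to X$ is finite, pushing forward gives a morphism
\[
\mathcal G=\mathcal G_2[2]\oplus\mathcal G_1[1]\to\MM,
\]
where $\mathcal G_1$ and $\mathcal G_2$ are sheaves. The stalk of $\mathcal G_1$ at $x$ consists of the germs of closed $2$-forms along $\Supp\cQ_x$. All the classes to be lifted come from $H^*(X,\mathcal G)$.

Since $\L_X$ has no cohomology below degree $-1$, a morphism $\mathcal G\to\L_X$ is determined by the sheaf map $\mathcal G_1\to h^{-1}(\L_X)$. By Lemma \ref{lem:closed}, the composition $\mathcal G\to\MM\to\L_X$ is therefore zero. So $\mathcal G\to\MM$ lifts to $\KK$, and for degree reasons to $\tau_{\leq-1}\KK$.
\end{proof}

\subsection{Arbitrary vector bundles}
We now prove Theorem \ref{thmA}. We first kill $vu$ at the cost of lowering the virtual dimension. Then we remove the excess obstructions by a general position argument, in the style of Serre's splitting theorem. This works because, over a stratum of $\Sym^nY$ of dimension $3s$, closed $2$-forms supply $3s$ further redundant obstructions.

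\begin{theorem}\label{thm:all}
For every $(Y,F,n)$, the scheme $X$ has a perfect obstruction theory of virtual dimension $0$.
\end{theorem}

\begin{proof}
Let $\sigma\colon X\to B=\Sym^nY$ be the Quot-to-Chow morphism, and let $\O_B(1)$ be very ample.

\smallskip
\emph{Step 1: a perfect obstruction theory of virtual dimension $-m\leq 0$.}
By \eqref{uv},
\[
vu=\sum_k\pm\,b_\omega(g_k^*)\cup b(g_k)\in H^3(X,V_\omega\otimes V),
\]
where $g_k$ and $g_k^*$ are dual homogeneous bases of $\Ext^*(F,F)$ and $\Ext^*(F,F\otimes\omega)$. The sheaf $\mathcal N=(\id_Y\times\sigma)_*\lHom(F,\cQ)$ has finite support over $B$. So the map induced by $b$ on cohomology factors as
\[
\Ext^*(F,F)\to H^*(Y\times B,\mathcal N)=H^*(B,\sigma_*V)\to H^*(X,V).
\]
Likewise, the classes $b_\omega(g_k^*)$ come from $H^*(B,\sigma_*V_\omega)$.

If $\mathcal F$ is a coherent sheaf on $B$, every class in $H^l(B,\mathcal F)$ comes from $H^l(B,R)$ for some map $R\to\mathcal F$ with $R$ locally free. For $l=0$ this is clear. For $l>0$, take an exact sequence $0\to R\to R_{l-1}\to\dots\to R_0\to\O_B\to0$, where the $R_i$ are sums of line bundles with $\Ext^{>0}(R_i,\mathcal F)=0$. Then $R$ is locally free, and the class of this sequence induces a surjection $\Hom(R,\mathcal F)\to H^l(B,\mathcal F)$.

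Apply this to $\mathcal F=\sigma_*V_\omega$ and take a direct sum over $k$. We obtain a vector bundle $R$ on $B$ and a map $\sigma^*R\to V_\omega$ such that $vu$ comes from $H^3(B,R\otimes\sigma_*V)$. Embed $R$ as a subbundle of a sum $R'$ of line bundles, so positive that $H^3(B,R'\otimes\sigma_*V)=0$. Pushing out along $\sigma^*R\to V_\omega$ gives an exact sequence of vector bundles
\begin{equation}\label{W}
0\to V_\omega\to W^\vee\to\sigma^*(R'/R)\to0.
\end{equation}
It splits over the preimage of any affine open subset of $B$, and $vu$ maps to zero in $H^3(X,W^\vee\otimes V)$. Lemma \ref{lem:trunc} now applies to $v$, $\psi$ and the composition $u'\colon W[-3]\to V_\omega^\vee[-3]\to\HH$. It yields a perfect obstruction theory $\phi_1\colon\EE_1\to\L_X$ of virtual dimension $-m$, where $m=\rk(R'/R)$, and a triangle
\begin{equation}\label{E1}
W^\vee[1]\to\EE_1\to\Cone(v)^\vee\to W^\vee[2].
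\end{equation}
We may assume $m>0$. As $X$ is projective, we can write $\EE_1=[E^{-1}\to E^0]$ with $E^i$ locally free. Set $K=\ker h^{-1}(\phi_1)\subset E^{-1}$.

\smallskip
\emph{Step 2: local sections of $K$.}
Let $z\in B$ be a cycle supported at exactly $s$ points $y_1,\dots,y_s$. We claim that, over the preimage of a neighbourhood of $z$, the sheaf $K$ has $m+3s$ sections which are linearly independent in $E^{-1}|_x$ for all $x\in\sigma^{-1}(z)$.

Choose an affine open $U\subset Y$ containing the $y_i$, and let $X_U=\sigma^{-1}(\Sym^nU)$. Choose $m$ sections of $R'/R$ over $\Sym^nU$ forming a basis at $z$. A splitting of \eqref{W} and the first map in \eqref{E1} turn them into $m$ sections of $K$ over $X_U$.

Next choose $3s$ exact $2$-forms on $U$ whose values form a basis of $\bigoplus_i\Omega^2_Y|_{y_i}$. Each such form $\eta$ gives a class $\eta\wedge\at(\cQ)\in H^{-1}(X_U,\MM)$, hence a class in $H^{-1}(X_U,\Cone(v)^\vee)$. By \eqref{E1}, the obstruction to lifting it to $\EE_1$ lies in $H^1(X_U,W^\vee)$. It is, up to sign, the image of
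\[
(\eta\wedge\at(\cQ))\circ e=e\circ(\eta\wedge\at(F))\in H^1(X_U,V_\omega).
\]
This vanishes because $\at(F|_U)=0$. By Lemma \ref{lem:closed}, any lift is a section of $K$ over $X_U$. This gives the other $3s$ sections.

For $x\in\sigma^{-1}(z)$, the triangles \eqref{tri} and \eqref{E1} give an exact sequence
\[
\Hom(\cQ_x,\cQ_x\otimes\omega)\to W^\vee|_x\to h^{-1}(\EE_1|_x)\to\Ext^1(\cQ_x,\cQ_x\otimes\omega),
\]
where $h^{-1}(\EE_1|_x)\subset E^{-1}|_x$. The first map lands in $V_\omega|_x$, so the first $m$ sections are independent at $x$. They map to zero in the last group. It remains to check that $\eta\wedge\at(\cQ_x)=0$ forces $\eta$ to vanish at each $y_i$. In coordinates at $y_i$, write $\eta$ as the contraction of $\dd x_1\dd x_2\dd x_3$ with a vector field $\sum f_k\partial_k$. Then $\eta\wedge\at(\cQ_x)$ is, up to sign, the first order deformation $A_k+tf_k(A)$ of the commuting matrices defining $\cQ_x$ at $y_i$. If it is trivial, then $f_k(A)$ is a commutator. Taking traces gives $f_k(y_i)=0$, which proves the claim.

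\smallskip
\emph{Step 3: general position.}
Choose $d$ such that $(\sigma_*K)(d)$ is globally generated, and let $\Gamma$ be its space of sections. For $z$ as in Step 2, let $N_z\subset\Gamma$ be the set of sections that vanish at some point of $\sigma^{-1}(z)$, as sections of $E^{-1}\otimes\sigma^*\O_B(d)$. This is a closed cone, since $\sigma$ is proper. Evaluation at any $x\in\sigma^{-1}(z)$ factors through the fibre of $(\sigma_*K)(d)$ at $z$, and $\Gamma$ surjects onto this fibre. By Step 2, some linear subspace of $\Gamma$ of dimension $m+3s$ meets $N_z$ only at the origin. So $N_z$ has codimension at least $m+3s$.

An $m$-tuple in $\Gamma^m$ is linearly dependent at some point of $\sigma^{-1}(z)$ exactly when a nontrivial linear combination of its entries lies in $N_z$. Such combinations are parametrised by $\P^{m-1}$, so these tuples have codimension at least
\[
m+3s-(m-1)=3s+1.
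\]
The cycles with $s$ support points form a locally closed subset of $B$ of dimension $3s$. Hence a general $m$-tuple is independent at every point of $X$. It defines a subbundle $G=\sigma^*\O_B(-d)^{\oplus m}\subset E^{-1}$ contained in $K$.

The composition $G[1]\to\EE_1\to\L_X$ vanishes on $h^{-1}$, so it is zero. Thus $\phi_1$ factors through a morphism
\[
\phi\colon\EE=[E^{-1}/G\to E^0]\to\L_X.
\]
We have $h^0(\phi)=h^0(\phi_1)$, and $h^{-1}(\phi)$ is surjective because $h^{-1}(\phi_1)$ is. So $\phi$ is a perfect obstruction theory, and $\rk\EE=0$.
\end{proof}

\subsection{Construction under condition $(\dagger)$}
When \eqref{dag} holds, we can keep $W=V_\omega^\vee$ and correct the maps $u$ and $v$ instead.

\begin{theorem}\label{thm:suff}
If $F$ satisfies \eqref{dag}, then $X$ has a perfect obstruction theory of virtual dimension $0$ with obstruction sheaf $\Ob$. If moreover $\omega\cong\O_Y$, it can be chosen symmetric.
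\end{theorem}

\begin{proof}
Choose a graded complement to $\ker\beta$ in $\Ext^*(F,F)$. The projection onto $\ker\beta$ factors through $\alpha$ by \eqref{dag}, and the other projection factors through $\beta$. So there are graded linear maps $\lambda$ and $\mu$ with
\begin{equation}\label{htpy}
\id=\alpha\lambda+\mu\beta\quad\text{on }\Ext^*(F,F).
\end{equation}
Define
\[
u'=u-\alpha_\cQ\lambda a,\qquad v'=v-b\mu\beta_\cQ.
\]
By \eqref{uv} and Lemma \ref{lem:ids},
\[
v'u'=b(\id-\alpha\lambda-\mu\beta)a=0.
\]
The same lemma shows that $u$ and $u'$ induce the same morphism $V_\omega^\vee[-3]\to\tau_{\geq2}\HH$. Hence $h^3(u')$ is surjective, and $h^2(\Cone(u'))=h^2(\Cone(u))=\Ob$.

We now construct an obstruction theory on $\Cone(v')^\vee$. Complete $\id_\MM$ and $\psi$ to a morphism from the triangle \eqref{tri} for $v$ to the triangle defining $\KK$. This gives $c\colon V^\vee[-1]\to\KK$ with $\varepsilon c=v^\vee[-1]$. Since $\psi$ is an obstruction theory, $h^{-1}(\phi_0)$ is surjective and $h^0(\phi_0)$ is injective. So $h^0(\KK)=0$, and $h^1(c)$ is an isomorphism by the five lemma. Now $(v-v')^\vee[-1]$ factors through $\alpha_\cQ^\omega$, hence through $\tau_{\leq-1}\KK$ by Proposition \ref{prop:lift}. Subtracting this lift from $c$, we find $c'\colon V^\vee[-1]\to\KK$ with
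\[
\varepsilon c'=v'^\vee[-1],\qquad h^1(c')=h^1(c).
\]
Complete $c'$ and $\id_\MM$ to a morphism of triangles. We get $\psi'\colon\Cone(v')^\vee\to\L_X$ extending $\phi_0$, so $h^{-1}(\psi')$ is surjective. Since $h^k(c')$ is bijective for all $k\geq 0$, so is $h^k(\psi')$, again by the five lemma. Lemma \ref{lem:trunc} now gives the first assertion.

Suppose $\omega$ is trivialised, so that $V_\omega=V$. The Serre pairings on $\Ext^*(F,F)$ and on $\HH$ are graded symmetric. Writing $(-)^t$ for transposes, we have $v=u^t$, $b=a^t$, $\beta=\alpha^t$ and $\beta_\cQ=\alpha_\cQ^t$. By averaging \eqref{htpy} with its transpose, we may assume $\mu=\lambda^t$. Then $v'=(u')^t$, so $u'$ is isotropic.

We choose the lift in Lemma \ref{lem:trunc} by the usual sublagrangian reduction, cf.~\cite[Section 4]{Bal}. Represent $u'$ by a map $W^\bullet\to H^\bullet$ of bounded complexes of vector bundles. Represent the pairing by a chain map $H^\bullet\otimes H^\bullet\to I^\bullet$, where $I^\bullet$ is an injective resolution of $\O_X[-3]$. Its restriction to $W^\bullet\otimes W^\bullet$ has a null-homotopy $h$. By averaging, we make first the pairing and then $h$ graded symmetric. The homotopy $h$ specifies a lift of $u'[1]$, for which $\TT[-1]$ is the total complex of
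\[
W^\bullet\to H^\bullet\to\lHom(W^\bullet,I^\bullet),
\]
with $h$ as the component of the differential from the first term to the third. The pairing on $H^\bullet$ and the evaluation pairing of the outer terms define a graded symmetric $I^\bullet$-valued pairing on this complex. It is nondegenerate, because it is so on the graded pieces of the three step filtration. As for the trace pairing in \cite[Lemma 1.23]{BF2}, such a pairing on $\TT[-1]$ gives an isomorphism $\theta\colon\EE\to\EE^\vee[1]$ with $\theta^\vee[1]=\theta$.
\end{proof}

\subsection{Necessity of condition $(\dagger)$}
By \eqref{omega}, the two ``only if'' statements in Theorem \ref{thmB} are the cases $L=\O_Y$ and $L=\omega$ of the next result.

\begin{theorem}\label{thm:nec}
Let $r\geq2$ and $n\geq2$, and let $L$ be a line bundle on $Y$. Suppose there is a perfect complex $\EE$ on $X$, of amplitude $[-1,0]$, with $h^0(\EE)\cong\Omega_X$ and $h^1(\EE^\vee)\cong\Ob_L$. Then $L$ is trivial and $F$ satisfies \eqref{dag}.
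\end{theorem}

We fix $\EE$ and the two isomorphisms for the rest of this section. The proof studies $\EE$ along the locus where two points collide.

\subsubsection{A test family}
Let $\pi\colon P\to Y$ be the bundle of rank one quotients of $F$, with universal quotient $\pi^*F\to\O(1)$. Thus $P=\Quot_Y(F,1)$. For $(p_1,\dots,p_n)\in P^n$ write $y_i=\pi(p_i)$. Let $T_i$, $\O_i(1)$, $L_i$ and $\omega_i$ be the pullbacks of $T_P$, $\O(1)$, $L$ and $\omega$ from the $i$-th factor.

Let $Z\subset P^n$ be the open subset where the $p_i$ are pairwise distinct and the $y_i$ take at least $n-1$ values. Its complement has codimension at least $\min(r+2,6)\geq4$. The subvarieties $D_{ij}=\{y_i=y_j\}\subset Z$, for $i<j$, are smooth, pairwise disjoint and of codimension $3$. Their normal bundles are pulled back from $T_Y$. On $D_{ij}=D_{ji}$ consider the line bundle
\[
C_{ij}=\O_j(1)\otimes\O_i(-1)=C_{ji}^{-1}.
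\]
Restricting the quotient $p_j$ to the kernel of $p_i$ defines a nowhere vanishing section
\[
\tau_{ij}\in H^0(D_{ij},T_i\otimes C_{ij}),
\]
which is tangent to the fibres of $\pi$.

Let $\gamma_i\colon Z\to Y\times Z$ be the graph of $y_i$, and set $\cQ_i=\gamma_{i*}\O_i(1)$. The map $F\to\bigoplus_i\cQ_i$ is surjective, so it defines a morphism $f\colon Z\to X$.

\begin{lemma}\label{lem:pull}
Let $G_i$ be the kernel of the surjection $(\tau_{ij})_j\colon T_i^\vee\to\bigoplus_{j\neq i}C_{ij}$. Then
\[
f^*\Ob_L=\bigoplus_iG_i\otimes L_i\otimes\omega_i^{-1},\qquad f^*\Omega_X=\bigoplus_iG_i.
\]
\end{lemma}

\begin{proof}
Let $\cS$ also denote the kernel on $Y\times Z$. Duality for the regular embedding $\gamma_i$ gives
\[
\lExt^3_p(\cQ_i,\cS\otimes L)=\gamma_i^*\cS\otimes\O_i(-1)\otimes L_i\otimes\omega_i^{-1}.
\]
Let $\cS_i=\ker(F\to\cQ_i)$. The graphs meet transversally, so the sequence $0\to\cS\to\cS_i\to\bigoplus_{j\neq i}\cQ_j\to0$ remains exact under $\gamma_i^*$. By the case $n=1$ of \eqref{omega}, we have $\gamma_i^*\cS_i\otimes\O_i(-1)=T_i^\vee$. Under this identification, the map induced by $\cS_i\subset F$ restricts forms to the fibres of $\pi$. Hence the induced map $T_i^\vee\to C_{ij}$ is $\tau_{ij}$, and $\gamma_i^*\cS\otimes\O_i(-1)=G_i$.
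\end{proof}

Write $G=f^*\Omega_X$ and $C=\bigoplus_{i\neq j}C_{ij}$, so that there is an exact sequence
\begin{equation}\label{GC}
0\to G\to\Omega_Z\to C\to0.
\end{equation}
By Lemma \ref{lem:pull}, the sheaf
\[
M=h^{-1}(\mathbf Lf^*\EE)=(f^*\Ob_L)^*=\bigoplus_iT_i\otimes L_i^{-1}\otimes\omega_i
\]
is locally free. Let $\kappa\in\Ext^2(G,M)$ be the class of the triangle $M[1]\to\mathbf Lf^*\EE\to G$. Dualising this triangle gives the Auslander--Bridger sequence \cite{AB}
\[
f^*\Ob_L\to(f^*\Ob_L)^{**}=M^\vee\xrightarrow{\ \kappa\ }\lExt^2(G,\O_Z)\to0.
\]
Thus $\kappa$ induces an isomorphism
\begin{equation}\label{chi}
\chi\colon\coker\bigl(f^*\Ob_L\to(f^*\Ob_L)^{**}\bigr)\xrightarrow{\ \sim\ }\lExt^2(f^*\Omega_X,\O_Z).
\end{equation}
Its source is computed by Lemma \ref{lem:pull}, and its target is $\lExt^3(C,\O_Z)$ by \eqref{GC}. Along $D_{ij}$ it takes the form
\begin{equation}\label{matrix}
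\chi\colon(C_{ij}\oplus C_{ji})\otimes L\otimes\omega^{-1}\xrightarrow{\ \sim\ }(C_{ij}^{-1}\oplus C_{ji}^{-1})\otimes\omega^{-1}.
\end{equation}

\begin{lemma}\label{lem:anti}
The line bundle $L$ is trivial, and the matrix of \eqref{matrix} is antidiagonal with nonzero constant entries.
\end{lemma}

\begin{proof}
Take $(i,j)=(1,2)$, and consider the map $D_{12}\to Y\times P^{n-2}$ recording $(y_1,p_3,\dots,p_n)$. Its image is open, with complement of codimension at least $3$. Over the image it is a fibre bundle with fibre $\Phi=(\P^{r-1}\times\P^{r-1})\setminus\Delta$. The antidiagonal entries of $\chi$ are sections of $L^{-1}$, and the diagonal entries are sections of $C_{12}^{\pm2}\otimes L^{-1}$.

It suffices to show that, on each fibre $\Phi$, the diagonal entries vanish and the others are constant. Indeed, each antidiagonal entry then descends to a nowhere vanishing section of $L^{-1}$ on the image. This extends to a nowhere vanishing section on $Y\times P^{n-2}$, and the lemma follows.

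If $r\geq3$, sections on $\Phi$ extend to $\P^{r-1}\times\P^{r-1}$. There functions are constant, and $\O(2,-2)$ and $\O(-2,2)$ have no nonzero sections.

Let $r=2$. Then $f$ contracts $\Phi$ to the point $x$ given by the quotient $F|_{y_1}$ together with $p_3,\dots,p_n$. Choose analytic coordinates on $Y$, and trivialisations of $F$, $L$ and $\omega$, near the support of $\cQ_x$. Near $x$, this identifies $\Ob_L$ with $\Omega_X$. It also identifies $X$ with the product of a smooth space and the scheme of commuting triples in $\mathfrak{sl}_2$. The entries of the commutators span the $2\times2$ minors, so the latter scheme is the cone of tensors of rank at most one in $\C^3\otimes\mathfrak{sl}_2$. This cone has a small resolution by the total space of $\O(-1)^{\oplus3}$ over $\P(\mathfrak{sl}_2)=\P^2$. Let $g\colon\widetilde X\to X$ be the resulting local resolution. It is equivariant for the conjugation action of $\SL_2$, and $g^{-1}(x)=\P^2$.

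Near $\Phi$, the triple attached to a point of $Z$ is $\frac12(y_1-y_2)\otimes h$, where $h\in\mathfrak{sl}_2$ acts by $1$ on the quotient $p_1$ and by $-1$ on $p_2$. Remembering the line $\C h$ lifts $f$ to an equivariant \'etale map to $\widetilde X$. The formation of \eqref{chi} commutes with \'etale pullback. So $\chi$ is pulled back from the analogous isomorphism $\widetilde\chi$ for $g$.

The map $g$ is an isomorphism away from a subset of codimension $3$ in $\widetilde X$. Hence $(g^*\Omega_X)^{**}=\Omega_{\widetilde X}$, and the source of $\widetilde\chi$ is $\Omega_{\widetilde X/X}$. Restricting to $g^{-1}(x)$ gives an isomorphism
\[
\Omega_{\P^2}\xrightarrow{\ \sim\ }\lExt^2(g^*\Omega_X,\O_{\widetilde X})\big|_{\P^2}
\]
between two $\SL_2$-equivariant sheaves. Since $\Omega_{\P^2}$ is simple, the maps between them form a one-dimensional representation of $\SL_2$, which must be trivial. Therefore $\chi|_\Phi$ is $\SL_2$-equivariant. Now $\Phi$ is the quotient of $\SL_2$ by a maximal torus, and $C_{12}$ corresponds to a nontrivial character of the torus. So invariant sections of $C_{12}^{\pm2}$ vanish, and invariant functions are constant.
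\end{proof}

\subsubsection{The class of the diagonal}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
By Lemma \ref{lem:anti} we may take $L=\O_Y$. The sequence \eqref{GC} gives an exact sequence
\[
\Ext^2(G,M)\xrightarrow{\ \partial\ }\Ext^3(C,M)\to\Ext^3(\Omega_Z,M).
\]
Since $\lExt^k(C,M)=0$ for $k<3$, we have
\[
\Ext^3(C,M)=\Hom\bigl(M^\vee,\lExt^3(C,\O_Z)\bigr)=\bigoplus_{i\neq j}H^0(D_{ij},M\otimes C_{ji}\otimes\omega^{-1}).
\]
The class $\partial\kappa$ is the projection of $M^\vee$ onto the source of $\chi$, followed by $\chi$. By Lemma \ref{lem:anti}, its $(i,j)$ component is a nonzero multiple of $\tau_{ji}$, lying in the summand $T_j\otimes\omega_j$ of $M$.

The image of $\partial\kappa$ in $\Ext^3(\Omega_Z,M)$ is zero. Only the pair $(i,j)=(1,2)$ contributes to its component in $\Ext^3(T_1^\vee,T_2\otimes\omega_2)$. So $\tau_{12}\otimes\tau_{21}$ is killed by the Gysin map
\begin{equation}\label{gysin}
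H^0(D_{12},T_1\otimes T_2)\to H^3(Z,T_1\otimes T_2\otimes\omega_2).
\end{equation}

Let $\rho\colon\pi^*\lEnd(F)\to T_P$ be the infinitesimal action, which sends an endomorphism to the induced map $\ker(\pi^*F\to\O(1))\to\O(1)$. Let $\mathsf s$ be the section of $\lEnd(F)\otimes\lEnd(F)$ that exchanges the factors of $F\otimes F$. From the definitions, $\tau_{12}\otimes\tau_{21}=(\rho\otimes\rho)(\mathsf s)$. The section $\mathsf s$ is dual to the trace pairing. Hence its Gysin image along the diagonal of $Y\times Y$ is the tensor dual to the Serre pairing,
\[
\delta=\sum_k\pm\,g_k\otimes g_k^*\in H^3\bigl(Y\times Y,\lEnd(F)\boxtimes(\lEnd(F)\otimes\omega)\bigr).
\]
Here $g_k$ and $g_k^*$ are dual homogeneous bases, and the signs depend only on the degree. Let
\[
\rho_*\colon\Ext^*(F,F)\to H^*(P,T_P),\qquad\rho_*^\omega\colon\Ext^*(F,F\otimes\omega)\to H^*(P,T_P\otimes\pi^*\omega)
\]
be induced by $\rho$. Gysin maps commute with flat pullback. So the image of $\tau_{12}\otimes\tau_{21}$ under \eqref{gysin} is the pullback to $Z$ of the class $(\rho_*\otimes\rho_*^\omega)(\delta)$ on $P\times P$. Pullback from $P\times P$ to $P^n$ is injective on cohomology. Restriction from $P^n$ to $Z$ is injective on $H^3$ of a vector bundle, since the complement has codimension at least $4$. We conclude that $(\rho_*\otimes\rho_*^\omega)(\delta)=0$. By linear algebra, this means that
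\begin{equation}\label{perp}
(\ker\rho_*^\omega)^\perp\subset\ker\rho_*.
\end{equation}

Finally, $T_P$ has no higher direct images under $\pi$, and the extension
\[
0\to\lEnd(F)/\O_Y\to\pi_*T_P\to T_Y\to0
\]
is classified, up to sign, by the image of $\at(F)$. Thus $\ker\rho_*=\im\alpha$. In the same way, $\ker\rho_*^\omega$ is the image of $H^*(Y,\Theta\otimes\omega)\to\Ext^*(F,F\otimes\omega)$. This map is the transpose of $\beta$, so $(\ker\rho_*^\omega)^\perp=\ker\beta$. Therefore \eqref{perp} is condition \eqref{dag}.
\end{proof}

\section{Higher rank Donaldson--Thomas invariants}\label{sec:DT}

\subsection{General $3$-folds}
Let $\mathsf M(t)=\prod_{m\geq1}(1-t^m)^{-m}$ be the MacMahon function.

\begin{corollary}\label{cor:DT}
If $F$ satisfies \eqref{dag}, the virtual class of the theory constructed in Theorem \ref{thm:suff} equals Mizyuk's class. In particular it is independent of the choices made, and
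\[
\sum_{n\geq0}t^n\int_{[\Quot_Y(F,n)]^{\mathrm{vir}}}1=\mathsf M((-1)^rt)^{r\int_Yc_3(T_Y\otimes\omega)}.
\]
\end{corollary}

\begin{proof}
The virtual class of a perfect or almost perfect obstruction theory is determined by the image of the intrinsic normal cone in the obstruction sheaf, see \cite{KS} and \cite[Section 2]{Miz}. In our theory, the map from the cone to $\Ob$ is induced by $\phi_0$ and by the morphism
\[
\HH\to\Cone\bigl(V_\omega^\vee[-3]\to\tau_{\geq2}\HH\bigr)=\Ob[-2],
\]
which is the same for $u'$ and for $u$. The local theories of \cite[Section 3]{Miz} are obtained from Lemma \ref{lem:trunc} with the data $(u,v,\psi)$, so they induce the same map. Hence the classes agree. The formula is then \cite[Thm.~1.2]{Miz}.
\end{proof}

\begin{example}
A null correlation bundle $F$ on $\P^3$ is simple, with $\Ext^1(F,F)=\C^5$ and no higher self-extensions. These bundles form a single orbit under the automorphisms of $\P^3$, see \cite{OSS}. So $H^0(T_{\P^3})\to\Ext^1(F,F)$ is surjective, and \eqref{dag} holds although $F$ is not rigid.
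\end{example}

\begin{example}
Let $F=\O_Y^{\oplus r}$ with $r\geq2$. A nonzero traceless matrix lies in $\ker\beta$ but not in $\im\alpha$. So for every $Y$ and every $n\geq2$, Mizyuk's almost perfect obstruction theory on $\Quot_Y(\O_Y^{\oplus r},n)$ is not induced by a perfect one, and this scheme has no symmetric obstruction theory.
\end{example}

\subsection{Calabi--Yau $3$-folds}

\begin{corollary}\label{cor:CY}
Let $Y$ be Calabi--Yau, and let $r\geq2$ and $n\geq2$. Then $\Quot_Y(F,n)$ has a symmetric obstruction theory if and only if $g\mapsto\tr(\at(F)\circ g)$ is injective on $\Hom(F,F)_0$ and on $\Ext^1(F,F)$.
\end{corollary}

\begin{proof}
We have $H^1(\O_Y)=0$ and $H^0(T_Y)=H^0(\Omega_Y^2)=0$. So $\im\alpha$ is $\C\cdot\id_F$ in degree $0$ and vanishes in degree $1$. In these two degrees, \eqref{dag} is therefore equivalent to the injectivity of $\beta$, which is the stated condition. If it holds, then $\alpha$ is surjective in degrees $3$ and $2$ by Serre duality, so \eqref{dag} holds in all degrees. Now apply Theorem \ref{thmB}.
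\end{proof}

\begin{example}[A non-simple bundle]
Let $Y\subset\P^2\times\P^2$ be a smooth hypersurface of bidegree $(3,3)$, and let $F=\O_Y\oplus\O_Y(1,-1)$. The line bundles $\O(1,-1)$ and $\O(-2,-4)$ on $\P^2\times\P^2$ have no cohomology. So neither does $\O_Y(1,-1)$, nor, by Serre duality, its inverse. Thus $\Ext^1(F,F)=0$, and $\Hom(F,F)_0$ is spanned by $\mathrm{diag}(1,-1)$. This element maps to a nonzero multiple of $c_1(\O_Y(1,-1))\neq0$. Hence $\Quot_Y(F,n)$ has a symmetric obstruction theory for all $n$.
\end{example}

\begin{example}[A non-rigid bundle]
Let $Y_0$ be a general cubic $3$-fold, and let $F_0$ be a stable rank $2$ bundle on it with $c_1=0$ and $c_2=2$. Then $\Ext^1(F_0,F_0)=\C^5$, the higher self-extensions vanish, and the Abel--Jacobi map of the moduli space is \'etale at $F_0$, see \cite{MT} and \cite[Prop.~2.3]{Bea}. The differential of this map is a multiple of $\tr(\at(F_0)\circ-)$, see \cite[Prop.~A.1]{SS}. Let $Y\to Y_0$ be the double cover branched along a smooth quartic section. It is Calabi--Yau, and the pullback $F$ of $F_0$ satisfies
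\[
\Ext^k(F,F)=\Ext^k(F_0,F_0)\oplus\Ext^{3-k}(F_0,F_0)^*.
\]
So $F$ is simple and $\Ext^1(F,F)=\C^5$. Since $H^2(\Omega_{Y_0})\to H^2(\Omega_Y)$ is injective, $\Quot_Y(F,n)$ has a symmetric obstruction theory for all $n$.
\end{example}

\begin{example}[Stability does not suffice]
The tangent bundle of a general quintic $Y\subset\P^4$ is stable, and $\Ext^1(T_Y,T_Y)$ has dimension $224$, see \cite{Huy}. As $H^2(\Omega_Y)$ has dimension $101$, the scheme $\Quot_Y(T_Y,n)$ has no symmetric obstruction theory for $n\geq2$.
\end{example}

\subsubsection{An open question}
Theorem \ref{thmB} concerns the obstruction sheaf, so it leaves the following question about the virtual class unanswered.

\begin{problem}
If $F$ fails \eqref{dag}, can Mizyuk's class still be the virtual class of a perfect obstruction theory with a different obstruction sheaf?
\end{problem}

\end{document}
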